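\documentclass[oneside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Thermo-Elasticity with Evolving Microstructures:\\ A Short Proof of Well-Posedness and Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

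\begin{document}
\maketitle

\begin{abstract}
We revisit the moving boundary problem of Eden and Muntean for a thermo-elastic body with $\e$-periodic inclusions, each of which grows or shrinks according to the mean temperature on its boundary. We give a short proof of their main result: the problem is uniquely solvable on a time interval independent of $\e$, and the solutions converge to the unique solution of a homogenized system.

Shifting the temperature by the latent heat removes the interface term, and an explicit barrier then fixes the time interval. One linear stability estimate yields both the microscopic solution and, together with Caccioppoli's inequality, uniqueness in the limit. We also determine which initial data the original statements require and correct the effective thermal stress.
\end{abstract}

\section{Introduction}

When a phase transformation takes place at the walls of many small inclusions, the temperature moves the walls, and the walls in turn alter how the material conducts heat and carries load. An effective model has to retain this feedback. Deriving such a model is delicate, because the microscopic solutions must exist on a common time interval before the size $\e$ of the inclusions can tend to zero.

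Eden and Muntean \cite{EM} carried this out for a one-phase thermo-elasticity system with arbitrary $C^3$ inclusions and no built-in stop of the growth. Their result has two parts: unique solvability on an $\e$-independent interval \cite[Theorem 4.9]{EM} and the homogenization limit \cite[Theorem 5.3]{EM}. In this work, we prove both parts without using any of their lemmas (Theorems~\ref{thm:ex} and~\ref{thm:hom}, Corollary~\ref{cor:reg}). Three points of the printed statements have to be amended. The asserted temperature bound forces bounded initial data. The asserted $L^2$ time derivatives exist exactly for $H^1$ initial data. Finally, the effective thermal stress has a different coefficient. We prove that each amendment is unavoidable.

The closest earlier results concern spherical grains with a priori bounded radii; see Gahn and Pop \cite{GP}, Wiedemann and Peter \cite{WP}, and \cite{GPPW}. Recently, Eden \cite{E} homogenized a membrane problem in which the inclusions also change shape, using boundary H\"older estimates and Schauder's theorem. Like these works, we pass to a fixed domain, here by the Hanzawa transformation \cite{Ha}, and use two-scale convergence. We obtain compactness from time translates as in \cite{AL,WP,E}, and the change of variables in the cell problems follows \cite{W}. Uniqueness for a related two-phase limit is shown in \cite{EFM} under additional regularity. For the present limit, it is stated in \cite{EM} without an argument.

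The proof is simpler than that of \cite{EM} in the following respects.
\begin{itemize}
\item \textbf{An explicit barrier.} The uniform temperature bound follows by comparison with a function $a+\Lambda t+\e^2\omega(x/\e)$. This replaces a De Giorgi iteration with $\e$-uniform constants.
\item \textbf{One stability estimate.} It gives a contraction on the whole interval at once, so no continuation argument is needed. The same estimate gives uniqueness in the limit, without any regularity theory.
\item \textbf{No surface limits.} The latent heat is absorbed into the unknown, as in the classical enthalpy formulation of the Stefan problem, and the curvature force is $O(\e)$. Neither unfolding nor two-scale convergence on surfaces is used.
\item \textbf{Little geometry.} All coefficient bounds follow from regularity on a compact set. Extension operators and Korn's inequality are needed uniformly in $\e$ only on the initial periodic domain.
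\end{itemize}

Section~\ref{sec:set} contains the setting and two linear estimates, and Section~\ref{sec:weak} the assumptions and the notion of solution. We solve the $\e$-problem in Section~\ref{sec:eps} and pass to the limit in Section~\ref{sec:hom}. Section~\ref{sec:disc} discusses a variant of the model.

\section{Setting and Preliminaries}\label{sec:set}

Let $S=(0,T)$ and $Y=(0,1)^3$. Let $Z\Subset Y$ be a $C^3$ domain with boundary $\Gamma$ and outer normal $n$, such that $Y_0=Y\setminus\overline Z$ is connected. The bounded Lipschitz domain $\Omega\subset\R^3$ is tiled by cells $\e(Y+k)$, $k\in\mathcal I_\e\subset\mathbb Z^3$, for every $\e=2^{-j}\e_0$, $j\ge0$. Removing the inclusions $\e(\overline Z+k)$ leaves the domain $\Omega_\e$. Its inner boundary $\Gamma_\e$ is the union of the surfaces $\Gamma_{\e,k}=\e(\Gamma+k)$. We write $\Pi_\e z$ for the function on $\Omega$ that equals, in the $k$-th cell, the mean of $z$ over $\Gamma_{\e,k}$.

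In the evolving domain $\Omega_\e(t)$, the deformation and the temperature satisfy
\[
-\dive(\CC e(u_\e)-\alpha\theta_\e\I)=f_\e,\qquad \partial_t\theta_\e-\dive(K\nabla\theta_\e)=g_\e,
\]
where $e(u)$ is the symmetric part of the Jacobian matrix $Du$. The interface $\Gamma_\e(t)$ moves with normal velocity $\e v_\e$, where $v_\e$ is the mean interface temperature in the cell. It carries a curvature force with coefficient $\e^2\sigma_0$ and exchanges the latent heat $\e Lv_\e$. The outer boundary is clamped and insulated. Definition~\ref{def:sol} gives the precise formulation. We have divided the heat equation by the volumetric heat capacity, which only rescales $K$, $L$ and $g_\e$.

Throughout, $S^*=(0,t^*)\subset S$. The constants $c,C>0$ are independent of $\e$ unless stated otherwise.

\subsection{Coordinate transform}

The signed distance $d$ to $\Gamma$, positive in $Y_0$, is $C^3$ in a tubular neighborhood of $\Gamma$. Let $\chi$ be a smooth cut-off function, equal to $1$ near $0$, such that $\chi(d)$ is compactly supported in this neighborhood. Extend $b=\chi(d)\nabla d\in C^2_c(Y)^3$ periodically, and set
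\[
s_h(y)=y+hb(y),\qquad F=\I+hDb,\qquad J=\det F,\qquad A=JF^{-1}KF^{-T},\qquad B=JF^{-1}b.
\]
The map $s_h$ is a diffeomorphism of $\overline Y$ if $|h|\|Db\|_\infty<1$. Fix any compact interval of heights, with $0$ in its interior, for which $s_h$ is a diffeomorphism. We call these heights \emph{admissible}. The functions $F^{\pm1},J^{\pm1},A,B$ depend smoothly on $h$ with values in $C^1(\overline Y)$. Hence they are bounded and Lipschitz in $h$ with values in this space, and $J\ge c$, $A\ge c\I$.

Let $Y(h)=s_h(Y_0)$ and $\Gamma(h)=s_h(\Gamma)$, with volume $\phi(h)=\int_{Y_0}J$ and area $\phi_\Gamma(h)$. On $\Gamma$ we have $b=n$ and $Db=D^2d$, so $F=F^T$, $Fn=n$ and $B=Jn$. By Nanson's formula, $\Gamma(h)$ has normal $n(y)$ at $s_h(y)$ and surface element $J\,\mathrm d\sigma$. Piola's identity gives $\dive B=J\operatorname{tr}(F^{-1}Db)=\partial_hJ$, and therefore
\begin{equation}\label{eq:phi}
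\phi'=-\phi_\Gamma .
\end{equation}

A \emph{velocity} is a function $v\in L^\infty(S^*\times\Omega)$ that is constant in $x$ on each cell. It is admissible if all values of $h=\int_0^tv$ are. It then defines the motion $s_\e(t,x)=x+\e h\,b(x/\e)$, which carries $\Omega_\e$ and $\Gamma_\e$ to $\Omega_\e(t)$ and $\Gamma_\e(t)$ and is the identity near the faces of the cells. We write $\widetilde z(t,x)=z(t,s_\e(t,x))$, denote by $F_\e,J_\e,A_\e$ the values of $F,J,A$ at $(x/\e,h(t,x))$, and set
\[
w_\e=J_\e F_\e^{-1}\partial_ts_\e=\e vB(x/\e,h).
\]
Then $\dive w_\e=\partial_tJ_\e$, as also noted in \cite{GP}, and the divergence theorem gives
\begin{equation}\label{eq:transport}
\int_{\Omega_\e}\big(\partial_tJ_\e\,\p+w_\e\cdot\nabla\p\big)=-\e\int_{\Gamma_\e}J_\e v\p\qquad(\p\in H^1(\Omega_\e)).
\end{equation}

\subsection{Additional auxiliary results}

We use three classical facts on the periodic domain. First, there are linear extension operators $H^1(\Omega_\e)\to H^1(\Omega)$ that are uniformly bounded both in the $L^2$ and in the $H^1$ norms. We identify functions with their extensions. Second, Korn's inequality $\|u\|_{H^1(\Omega_\e)}\le C\|e(u)\|_{L^2(\Omega_\e)}$ holds if $u=0$ on $\partial\Omega$. Both follow by extending cell by cell after subtracting the mean, respectively a rigid motion; see \cite[Chapter I, \S4]{OSY}. Third, rescaling the Poincar\'e and trace inequalities of $Y$ gives
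\begin{equation}\label{eq:poincare}
\|z-\Pi_\e z\|_{L^2(\Omega)}^2+\e\|z-\Pi_\e z\|^2_{L^2(\Gamma_\e)}\le C\e^2\|\nabla z\|^2_{L^2(\Omega)}\qquad(z\in H^1(\Omega)).
\end{equation}

Now let $U$ be $\Omega_\e$ or $\Omega$, let $V=H^1(U)$, and let $\|\cdot\|$ be the norm of $L^2(U)$. Both the microscopic and the homogenized heat equation will take the form
\begin{equation}\label{eq:P}
\langle\partial_t(mz),\p\rangle+\int_U(A\nabla z+zw)\cdot\nabla\p=\langle r,\p\rangle\qquad(\p\in V)
\end{equation}
for $z\in L^2(S^*;V)$. In this equation, $m\ge c$, $A\ge c\I$ and $w$ are any bounded coefficients with $\partial_tm\in L^\infty(S^*;L^2(U))$, and $r\in L^2(S^*;V^*)$. We say that $z$ has initial value $z_0$ if $(mz)(0)=m(0)z_0$ in $V^*$.

Whenever $z\in L^2(S^*;V)$ and $\partial_t(mz)\in L^2(S^*;V^*)$, we have
\begin{equation}\label{eq:chain}
2\langle\partial_t(mz),z\rangle=\ddt\int_Umz^2+\int_U\partial_tm\,z^2
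\end{equation}
in the sense of distributions. To see this, write $z^\tau=z(\cdot+\tau)$, integrate the identity
\[
(m^\tau z^\tau-mz)(z^\tau+z)=m^\tau(z^\tau)^2-mz^2+(m^\tau-m)z^\tau z
\]
over $U$, divide by $\tau$, and let $\tau\to0$. The last term converges because $V\subset L^4(U)$.

The first of our two estimates is Caccioppoli's inequality, with an arbitrary $H^1$ function in place of the cut-off function. A similar device is familiar from the thermistor problem.

\begin{lemma}[Weighted energy estimate]\label{lem:cacc}
Let $z$ solve \eqref{eq:P}, and let $z$, $\partial_tm$ and $r$ be bounded functions. Then
\[
\int_{S^*}\int_U\zeta^2|\nabla z|^2\le C\|\zeta\|_V^2\qquad(\zeta\in V),
\]
where $C$ depends only on $T$, $c$ and the pointwise bounds, but not on $U$.
\end{lemma}
\begin{proof}
For $\zeta\in C^1(\overline U)$, test with $\zeta^2z$ and apply \eqref{eq:chain} to $\zeta z$. Young's inequality gives
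\[
\ddt\int_Um\zeta^2z^2+c\int_U\zeta^2|\nabla z|^2\le C\int_U(\zeta^2+|\nabla\zeta|^2).
\]
Integrate in time and use $0\le\int_Um\zeta^2z^2\le C\|\zeta\|^2$. The general case follows by density and Fatou's lemma.
\end{proof}

From now on, a bar denotes a difference, as in $\bar z=z_1-z_2$.

\begin{lemma}[Stability]\label{lem:stab}
For $i=1,2$, let $z_i$ solve \eqref{eq:P} with data $(m_i,A_i,w_i,r_i)$, and let $(m_1z_1)(0)=(m_2z_2)(0)$. If $\xi=\bar mz_2/m_1$ belongs to $L^2(S^*;V)$, then, for almost all $t$,
\[
\|\bar z(t)+\xi(t)\|^2+\int_0^t\|\bar z\|_V^2\le C\int_0^t\Big(\|\xi\|_V^2+\|\bar A\nabla z_2+z_2\bar w\|^2+\|\bar r\|_{V^*}^2\Big).
\]
Here $C$ depends only on $U$, $T$ and the bounds assumed for $m_1,A_1,w_1$ in \eqref{eq:P}.
\end{lemma}
\begin{proof}
The function $z=\bar z+\xi$ satisfies $m_1z=m_1z_1-m_2z_2$. Subtracting the equations, we get
\[
\langle\partial_t(m_1z),\p\rangle+\int_U(A_1\nabla z+zw_1+q)\cdot\nabla\p=\langle\bar r,\p\rangle,
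\qquad q=\bar A\nabla z_2+z_2\bar w-A_1\nabla\xi-\xi w_1.
\]
Since $(m_1z)(0)=0$, formula \eqref{eq:chain} remains valid after extending $z$ by $0$ and $m_1$ by $m_1(0)$ to negative times. Thus $\int_Um_1z^2$ is absolutely continuous and starts at $0$. Now take $\p=z$, use
\[
\Big|\int_U\partial_tm_1\,z^2\Big|\le C\|z\|_{L^4(U)}^2\le\delta\|\nabla z\|^2+C_\delta\|z\|^2
\]
with $\delta$ small, and apply the inequalities of Young and Gronwall.
\end{proof}

\section{Assumptions and weak formulations}\label{sec:weak}

We make the following assumptions, of which the last is used only for the limit $\e\to0$.
\begin{itemize}
\item[\textbf{(A1)}] We have $\alpha,\sigma_0>0$ and $L\in\R$. The matrix $K$ is symmetric and positive definite. The tensor $\CC$ has the major and minor symmetries and is positive definite on symmetric matrices.
\item[\textbf{(A2)}] The family $f_\e$ is bounded in $L^2(S;C^{0,1}(\overline\Omega))^3$, and $g_\e$ is bounded in $L^\infty(S;C^{0,1}(\overline\Omega))$.
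\item[\textbf{(A3)}] The initial values $\theta_{0\e}\in L^2(\Omega)$ satisfy $\sup_\e\|\theta_{0\e}\|_{L^\infty(\Omega_\e)}<\infty$.
\item[\textbf{(A4)}] We have $f_\e\to f$ and $g_\e\to g$ in $L^2(S\times\Omega)$, and $\theta_{0\e}\to\theta_0$ in $L^2(\Omega)$.
\end{itemize}

Let $\kappa(y,h)$ be the mean curvature of $\Gamma(h)$ at $s_h(y)$. The curvature of $\Gamma_\e(t)$ is $\e^{-1}\kappa$, so the surface force pulls back to
\[
\ell_\e(\psi)=\e\sigma_0\int_{\Gamma_\e}J_\e\,\kappa(x/\e,h)\,n\cdot\psi .
\]

\begin{definition}[Weak solution]\label{def:sol}
A weak solution on $S^*$ consists of an admissible velocity $v_\e$, a temperature $\theta_\e\in L^2(S^*;H^1(\Omega_\e))$ with initial value $\theta_{0\e}$, and a deformation $u_\e\in L^2(S^*;H^1(\Omega_\e))^3$ vanishing on $\partial\Omega$. With the coefficients generated by $v_\e$, we require $v_\e=\Pi_\e\theta_\e$ and
\begin{align}
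\langle\partial_t(J_\e\theta_\e),\p\rangle+\int_{\Omega_\e}(A_\e\nabla\theta_\e+\theta_\e w_\e)\cdot\nabla\p+\e L\int_{\Gamma_\e}J_\e v_\e\p&=\int_{\Omega_\e}J_\e\widetilde g_\e\p,\label{eq:heat}\\
\int_{\Omega_\e}J_\e\big(\CC(Du_\e F_\e^{-1})-\alpha\theta_\e\I\big):(D\psi F_\e^{-1})+\ell_\e(\psi)&=\int_{\Omega_\e}J_\e\widetilde f_\e\cdot\psi\label{eq:elast}
\end{align}
for almost all $t$, all $\p\in H^1(\Omega_\e)$, and all $\psi\in H^1(\Omega_\e)^3$ vanishing on $\partial\Omega$.
\end{definition}

The surface integral in \eqref{eq:heat} can be removed. By \eqref{eq:transport}, this equation is equivalent to the following one for $\vartheta_\e=\theta_\e-L$:
\begin{equation}\label{eq:shift}
\langle\partial_t(J_\e\vartheta_\e),\p\rangle+\int_{\Omega_\e}(A_\e\nabla\vartheta_\e+\vartheta_\e w_\e)\cdot\nabla\p=\int_{\Omega_\e}J_\e\widetilde g_\e\p .
\end{equation}

\begin{remark}[Relation to the original formulation]\label{rem:data}
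Definition~\ref{def:sol} is the formulation in initial domains \cite[Definition 3.3]{EM}, for which the theorems of \cite{EM} are stated. We have written \eqref{eq:elast} as the exact pull-back of the momentum balance; there, symmetric gradients are printed where the chain rule gives full gradients. We do not require $\partial_t(J_\e\theta_\e)\in L^2$, so our uniqueness class is larger. Corollary~\ref{cor:reg} recovers this regularity in every case in which it is true.

In place of (A3), only an $L^2$ bound is listed in \cite{EM}. However, the existence theorem there asserts $|\theta_\e|\le M^*$ with $M^*$ independent of $\e$. Letting $t\to0$ gives $|\theta_{0\e}|\le M^*$ on $\Omega_\e$. Thus (A3) is necessary for that conclusion.
\end{remark}

\section{Analysis of the \texorpdfstring{$\e$}{epsilon}-problem}\label{sec:eps}

The argument has two steps.
\begin{itemize}
\item[$(i)$] \emph{Prescribed velocity.} We find $M$ and $t^*$, independent of $\e$, such that $|v|\le M$ implies $|\theta|\le M$ on $S^*$.
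\item[$(ii)$] \emph{Fixed point.} The map $v\mapsto\Pi_\e\theta$ is a contraction on all of $S^*$, in a norm that may depend on $\e$.
\end{itemize}

\subsection{Analysis for a prescribed velocity}

Set
\[
G=\sup_\e\|g_\e\|_\infty,\qquad R=|L|+\sup_\e\|\theta_{0\e}\|_{L^\infty(\Omega_\e)},\qquad M=R+|L|+3.
\]

\begin{lemma}[Temperature]\label{lem:barrier}
There is $t^*>0$, independent of $\e$, with the following property. Every velocity with $|v|\le M$ is admissible, and the corresponding equation \eqref{eq:heat} has exactly one solution $\theta$ with initial value $\theta_{0\e}$. It satisfies $|\theta|\le M$ and $\|\theta\|_{L^2(S^*;H^1(\Omega_\e))}\le C$.
\end{lemma}
\begin{proof}
$(i)$ \emph{Solvability and comparison.} Let $v$ be admissible and write $\vartheta=\theta-L$. In terms of $p=J_\e\vartheta$, the left side of \eqref{eq:shift} is
\[
\langle\partial_tp,\p\rangle+\int_{\Omega_\e}(J_\e^{-1}A_\e\nabla p+pw')\cdot\nabla\p,\qquad w'=J_\e^{-1}w_\e+A_\e\nabla(J_\e^{-1}).
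\]
For fixed $\e$, the field $w'$ is bounded, so the bilinear form is bounded and satisfies G\aa rding's inequality. For such forms, Lions' theorem \cite[Chapter III]{Sh} gives a unique solution in $L^2(S^*;V)\cap H^1(S^*;V^*)$ for every initial value in $L^2$ and every source in $L^2(S^*;V^*)$. Moreover, if the displayed expression is nonpositive for all $\p\ge0$ and $p(0)\le0$, then $p\le0$. This follows by testing with $p_+$ and using Gronwall's inequality.

$(ii)$ \emph{The barrier.} Let $k_0$ be the least eigenvalue of $K$ and $\mu=M^2/k_0$. Put $\omega=-\mu d\,\chi(d/\delta)$, extended periodically, with $\delta\in(0,1)$ so small that $\e_0^2|\omega|\le1$. Define
\[
\beta(t,x)=R+1+\Lambda t+\e^2\omega(x/\e),\qquad\Lambda=G+\|\dive(K\nabla\omega)\|_\infty .
\]
Choose $t^*\le T$ so small that $\Lambda t^*\le1$ and that every $h$ with $|h|\le Mt^*$ is admissible and satisfies $\nabla\omega=-\mu n$ on $\Gamma(h)$. None of these choices involves $\e$. We have $R\le\beta\le R+3\le M$, and $\nabla\beta=0$ near $\partial\Omega$. For $|v|\le M$, moreover,
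\[
\partial_t\beta-\dive(K\nabla\beta)\ge G\quad\text{in }\Omega,\qquad
K\nabla\beta\cdot n+\e v\beta\le\e(M^2-\mu k_0)=0\quad\text{on }\Gamma_\e(t).
\]
The chain rule gives $J_\e\partial_t\widetilde\beta=J_\e\widetilde{\partial_t\beta}+w_\e\cdot\nabla\widetilde\beta$. Apply \eqref{eq:transport} to $\widetilde\beta\p$, change variables, and integrate by parts. With $\widehat\p=\p\circ s_\e^{-1}$, this yields
\begin{multline}\label{eq:super}
\int_{\Omega_\e}\Big(\partial_t(J_\e\widetilde\beta)\p+(A_\e\nabla\widetilde\beta+\widetilde\beta w_\e)\cdot\nabla\p\Big)\\
=\int_{\Omega_\e(t)}\big(\partial_t\beta-\dive(K\nabla\beta)\big)\widehat\p-\int_{\Gamma_\e(t)}(K\nabla\beta\cdot n+\e v\beta)\widehat\p .
\end{multline}
For $\p\ge0$, the right side is at least $G\int_{\Omega_\e}J_\e\p$. Also, $|\vartheta(0)|\le R\le\beta(0)$. Step $(i)$, applied to $p=J_\e(\pm\vartheta-\widetilde\beta)$, gives $|\vartheta|\le R+3$, and hence $|\theta|\le M$. The gradient bound is Lemma~\ref{lem:cacc} with $\zeta=1$.
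\end{proof}

\begin{lemma}[Deformation]\label{lem:elast}
After decreasing $t^*$ independently of $\e$, equation \eqref{eq:elast} has exactly one solution $u$ for every pair $(v,\theta)$ as in Lemma~\ref{lem:barrier}. Moreover,
\begin{equation}\label{eq:ubound}
|\ell_\e(\psi)|\le C\e\|\psi\|_{H^1(\Omega_\e)},\qquad\|u(t)\|_{H^1(\Omega_\e)}\le C\big(1+\|\widetilde f_\e(t)\|_{L^2(\Omega)}\big).
\end{equation}
\end{lemma}
\begin{proof}
The vector $\kappa n$ is a constant multiple of the surface Laplacian of the position vector, so its integral over the closed surface $\Gamma(h)$ vanishes. Hence $\ell_\e(\psi)=\ell_\e(\psi-\Pi_\e\psi)$. The first bound now follows from \eqref{eq:poincare} and $|\Gamma_\e|\le C/\e$.

The bilinear form in \eqref{eq:elast} differs from $\int_{\Omega_\e}\CC e(u):e(\psi)$ by at most $CMt^*\|Du\|\|D\psi\|$. By Korn's inequality on $\Omega_\e$, it is uniformly coercive for small $t^*$. The Lax--Milgram lemma gives $u(t)$ and the second bound. Since the form is continuous in $t$, the solution is measurable in $t$.
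\end{proof}

\subsection{Fixed-point argument}

\begin{theorem}[Existence and uniqueness]\label{thm:ex}
Assume (A1)--(A3). There are $t^*>0$ and $M>0$, independent of $\e$, such that for every $\e$ there is exactly one weak solution $(v_\e,\theta_\e,u_\e)$ on $(0,t^*)$. It satisfies $|\theta_\e|\le M$ and $|v_\e|\le M$.
\end{theorem}
\begin{proof}
Take $M$ and $t^*$ as above and fix $\e$. In this proof, $C$ may depend on $\e$. For an admissible velocity $v$ with temperature $\theta$, let $\Phi v=\Pi_\e\theta$. Since traces inherit pointwise bounds, Lemma~\ref{lem:barrier} shows that $\Phi$ maps the set $\mathcal V$ of velocities with $|v|\le M$ into itself.

Let $v_1,v_2\in\mathcal V$ and $N(t)=\int_0^t\|\bar v\|_\infty^2$, where $\|\cdot\|_\infty$ is the supremum in space. Then $\|\bar h(\tau)\|_\infty^2\le t^*N(t)$ for $\tau\le t$. The coefficients of \eqref{eq:shift} and the source $r=J_\e\widetilde g_\e$ satisfy
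\[
\|\bar J_\e/J_{\e,1}\|_{W^{1,\infty}}+\|\bar A_\e\|_\infty+\|\bar r\|_\infty\le C\|\bar h\|_\infty,\qquad
\|\bar w_\e\|_\infty\le C\big(\|\bar h\|_\infty+\|\bar v\|_\infty\big).
\]
As $\vartheta_2$ is bounded in $L^\infty$ and in $L^2(S^*;V)$, Lemma~\ref{lem:stab} gives
\[
\|\bar\theta(t)\|^2+\int_0^t\|\bar\theta\|_V^2\le CN(t).
\]
By the trace inequality $\|z\|^2_{L^2(\Gamma_\e)}\le C\|z\|\|z\|_V$, it follows that
\begin{equation}\label{eq:contr}
\int_0^t\|\Phi v_1-\Phi v_2\|_\infty^2\le C\int_0^t\|\bar\theta\|\|\bar\theta\|_V\le C\Big(N(t)\int_0^tN\Big)^{1/2}.
\end{equation}
Following Bielecki \cite{B}, set $|v|_\lambda^2=\sup_{t\in S^*}\mathrm e^{-\lambda t}\int_0^t\|v\|_\infty^2$. On velocities, this norm is equivalent to the $L^2$ norm, so $\mathcal V$ is complete. By \eqref{eq:contr},
\[
|\Phi v_1-\Phi v_2|_\lambda^2\le C\lambda^{-1/2}|v_1-v_2|_\lambda^2 .
\]
For large $\lambda$, the map $\Phi$ is a contraction and has a fixed point in $\mathcal V$. The same estimate holds for any admissible $v_1$, with $C$ depending on its supremum. So there is no other fixed point, inside or outside $\mathcal V$. Lemma~\ref{lem:elast} provides the unique deformation.
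\end{proof}

\section{Homogenization}\label{sec:homogenization}\label{sec:hom}

Let $(v_\e,\theta_\e,u_\e)$ be the solutions from Theorem~\ref{thm:ex}, and let $h_\e=\int_0^tv_\e$.

\begin{lemma}[Compactness]\label{lem:comp}
Along a subsequence of any given sequence $\e\to0$, we have $\theta_\e\to\theta$ weakly in $L^2(S^*;H^1(\Omega))$ and strongly in $L^2(S^*\times\Omega)$. Moreover, $v_\e\to\theta$ in $L^p(S^*\times\Omega)$ for all $p<\infty$. In particular, $|\theta|\le M$ and $h_\e\to h=\int_0^t\theta$ in $C([0,t^*];L^2(\Omega))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:barrier} and \eqref{eq:shift}, the functions $\theta_\e$ are bounded in $L^2(S^*;V)$ and $\partial_t(J_\e\vartheta_\e)$ is bounded in $L^2(S^*;V^*)$, where $V=H^1(\Omega_\e)$. Also, $|\partial_tJ_\e|\le C$. Writing $\delta_\tau z=z^\tau-z$, we see that
\[
J_\e\delta_\tau\theta_\e=\delta_\tau(J_\e\vartheta_\e)-\vartheta_\e^\tau\,\delta_\tau J_\e
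\]
has norm at most $C\tau$ in $L^2(0,t^*-\tau;V^*)$. Pairing with $\delta_\tau\theta_\e$ and extending to $\Omega$ gives $\|\delta_\tau\theta_\e\|^2_{L^2((0,t^*-\tau)\times\Omega)}\le C\tau$. A bounded set in $L^2(S^*;H^1(\Omega))$ with this property is relatively compact in $L^2(S^*\times\Omega)$ by \cite[Theorem 3]{Si}. Finally, $v_\e-\theta_\e\to0$ in $L^2$ by \eqref{eq:poincare}, and $|v_\e|\le M$.
\end{proof}

We treat the two cell problems together. Let $\Q$ be either $K$, acting on row vectors, or $\CC$, acting on $3\times3$ matrices. For such a vector or matrix $\Xi$, let $\W_\Xi(h)$ be the set of $H^1$ functions $W$ on $Y(h)$ for which $W-\Xi y$ is $Y$-periodic. The symmetric effective tensors $K^*(h)$ and $\CC^*(h)$ are defined by
\begin{equation}\label{eq:cell}
\Q^*(h)\Xi:\Xi=\min_{W\in\W_\Xi(h)}\int_{Y(h)}\Q DW:DW .
\end{equation}
For $\Q=\CC$, only the symmetric part of $\Xi$ matters. A function $W\in\W_\Xi(h)$ is a minimizer if and only if it solves the usual cell problem, $\int_{Y(h)}\Q DW:D\eta=0$ for all periodic $\eta$. In that case,
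\begin{equation}\label{eq:polar}
\int_{Y(h)}\Q DW:DW'=\Q^*(h)\Xi:\Xi'\qquad(W'\in\W_{\Xi'}(h)).
\end{equation}
Since $s_h$ is the identity near $\partial Y$, composition with $s_h^{-1}$ maps $\W_\Xi(0)$ onto $\W_\Xi(h)$.

\begin{lemma}[Effective coefficients]\label{lem:eff}
The minima in \eqref{eq:cell} are attained. The tensors $K^*$ and $\CC^*$ are Lipschitz in $h$ and uniformly positive definite, the latter on symmetric matrices.
\end{lemma}
\begin{proof}
Take $\Xi$ symmetric if $\Q=\CC$. For fixed $h$, the energy in \eqref{eq:cell} is at least $c\|DW\|_{L^2}^2$. For $\Q=\CC$ this is Korn's inequality on $Y(h)$, because the only rigid motions of the form $\Xi y+\eta$ with $\Xi$ symmetric and $\eta$ periodic are constant. The columns of $\Xi$ are the jumps of $W$ between opposite faces of $Y$, so $|\Xi|\le C\|DW\|_{L^2}$. This gives existence and positivity.

Pulled back to $Y_0$, the energies for $h_1$ and $h_2$ are defined on the same set $\W_\Xi(0)$ and differ by at most $C|h_1-h_2|\|DW\|_{L^2}^2$. Hence $c$ can be chosen locally uniformly in $h$, and thus uniformly. The two energies, and so their minima, then differ by a factor of at most $1+C|h_1-h_2|$.
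\end{proof}

We use two-scale compactness in the following form \cite{A,LNW}. If $z_\e\rightharpoonup z$ in $H^1(\Omega)$, there are a subsequence and $z_1\in L^2(\Omega;H^1_\#(Y))$ such that
\[
\int_{\Omega_\e}Dz_\e:\Psi(x,x/\e)\to\int_\Omega\int_{Y_0}(Dz+D_yz_1):\Psi\qquad\text{for all }\Psi\in L^2(\Omega;C_\#(Y)).
\]
Here $\#$ indicates periodicity. For such $\Psi$, also $\int_{\Omega_\e}\Psi(x,x/\e)\to\int_\Omega\int_{Y_0}\Psi$. Both facts remain true with time as an additional integration variable.

\begin{lemma}[Convergence of fluxes]\label{lem:flux}
Let $z_\e\rightharpoonup z$ in $H^1(\Omega)$, and let $E_\e\to E$ and $h_\e\to h$ in $L^2(\Omega)$, with $h_\e$ admissible. Set
\[
\Sigma_\e=\mathbf 1_{\Omega_\e}J_\e\big[\Q(Dz_\e F_\e^{-1}-E_\e)\big]F_\e^{-T}.
\]
Suppose that $\int_\Omega\Sigma_\e:D\p_\e\to0$ for all $\p_\e=\e\p(x)\eta(x/\e)$ with $\p\in C_c^\infty(\Omega)$ and $\eta$ smooth and periodic. Then
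\[
\Sigma_\e\rightharpoonup\Q^*(h)(Dz-E),\qquad\mathbf 1_{\Omega_\e}J_\e\rightharpoonup\phi(h)\qquad\text{in }L^2(\Omega).
\]
The same holds on $S^*\times\Omega$ if $z_\e\rightharpoonup z$ in $L^2(S^*;H^1(\Omega))$.
\end{lemma}
\begin{proof}
Replacing $h_\e$ by $h$ changes the coefficients by bounded functions that tend to zero in $L^2$. After this replacement, they can be included in the test function $\Psi$. This gives the limit of $\mathbf 1_{\Omega_\e}J_\e$. It also shows that, along a subsequence, $\Sigma_\e$ two-scale converges to
\[
\Sigma=\mathbf 1_{Y_0}J\big[\Q\big((Dz+D_yz_1)F^{-1}-E\big)\big]F^{-T}.
\]
The hypothesis yields $\int_{Y_0}\Sigma:D\eta=0$ for almost all $x$ and all periodic $\eta$. Fix such an $x$, and let
\[
W=(Dz\,y+z_1)\circ s_h^{-1}-Ey\in\W_{Dz-E}(h).
\]
A change of variables gives
\[
\int_{Y_0}\Sigma:DW'=\int_{Y(h)}\Q DW:D(W'\circ s_h^{-1})\qquad(W'\in\W_{\Xi'}(0)).
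\]
Taking $W'$ periodic shows that $W$ is a minimizer. Taking $W'=\Xi'y$ and using \eqref{eq:polar} then gives $\int_{Y_0}\Sigma=\Q^*(h)(Dz-E)$. This limit does not depend on the subsequence.
\end{proof}

\begin{theorem}[Homogenization limit]\label{thm:hom}
Assume (A1)--(A4). As $\e\to0$, the whole sequence $(u_\e,\theta_\e)$ converges to a pair $(u,\theta)$, weakly in $L^2(S^*;H^1(\Omega))$ and strongly in $L^2(S^*\times\Omega)$. The velocities $v_\e$ converge to $\theta$ in $L^p(S^*\times\Omega)$ for every $p<\infty$. With $h=\int_0^t\theta$, the limit satisfies
\begin{subequations}\label{eq:hom}
\begin{align}
\int_\Omega\CC^*(h)\big(e(u)-\alpha\theta\,\CC^{-1}\I\big):e(\psi)&=\int_\Omega\phi(h)f\cdot\psi,\label{eq:hom:u}\\
\langle\partial_t(\phi(h)\theta),\p\rangle+\int_\Omega K^*(h)\nabla\theta\cdot\nabla\p+\int_\Omega L\phi_\Gamma(h)\theta\p&=\int_\Omega\phi(h)g\p\label{eq:hom:t}
\end{align}
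\end{subequations}
for almost all $t$ and all $(\psi,\p)\in H^1_0(\Omega)^3\times H^1(\Omega)$, and $\theta$ has initial value $\theta_0$. It is the only solution of this problem with $u\in L^2(S^*;H_0^1(\Omega))^3$, $\theta\in L^2(S^*;H^1(\Omega))\cap L^\infty(S^*;L^2(\Omega))$ and admissible $h$.
\end{theorem}
\begin{proof}
Take a subsequence as in Lemma~\ref{lem:comp}. Since $|s_\e-x|\le C\e$, assumptions (A2) and (A4) give $\widetilde f_\e\to f$ and $\widetilde g_\e\to g$ in $L^2(S^*\times\Omega)$, and $|g|\le G$.

$(i)$ \emph{Heat equation.} Test \eqref{eq:shift} with $\e\p(t,x)\eta(x/\e)$, where $\p\in C_c^\infty(S^*\times\Omega)$, and integrate by parts in time. Since $|w_\e|\le C\e$, every term except the diffusion term is $O(\e)$. Lemma~\ref{lem:flux} with $E_\e=0$ therefore gives $\mathbf 1_{\Omega_\e}A_\e\nabla\theta_\e\rightharpoonup K^*(h)\nabla\theta$. Now test with $\p\in C_c^\infty([0,t^*)\times\overline\Omega)$ and let $\e\to0$. We find that $\vartheta=\theta-L$ solves \eqref{eq:P} on $\Omega$ with initial value $\theta_0-L$ and
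\begin{equation}\label{eq:limdata}
m=\phi(h),\qquad A=K^*(h),\qquad w=0,\qquad r=\phi(h)g .
\end{equation}
By \eqref{eq:phi}, we have $\partial_t\phi(h)=-\phi_\Gamma(h)\theta$, so this equation is equivalent to \eqref{eq:hom:t}.

$(ii)$ \emph{Uniqueness of the temperature.} Let $\theta_2$ be the bounded solution just found, and let $\theta_1$ be any solution in the stated class. Suppose that they agree on $(0,t_0)$ for some $t_0\ge0$. For $t=t_0+\delta\le t^*$, set
\[
X=\int_{t_0}^t\|\bar\theta\|_V^2,\qquad\zeta=\int_{t_0}^t|\bar\theta|\in V=H^1(\Omega).
\]
On $(0,t)$, we have $|\bar h|\le\zeta$, and both $\|\zeta\|_V^2$ and $\|\bar h\|_V^2$ are at most $\delta X$. We apply Lemma~\ref{lem:stab} to $\vartheta_1,\vartheta_2$ with the data \eqref{eq:limdata}. As $\phi$ is a polynomial that is positive at admissible heights,
\[
\xi=\Big(1-\frac{\phi(h_2)}{\phi(h_1)}\Big)\vartheta_2=\bar h\,\nu(h_1,h_2)\,\vartheta_2
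\]
with a smooth function $\nu$. Using $\nabla h_1=\nabla h_2+\nabla\bar h$, the boundedness of $\bar h$ and $\vartheta_2$, and Lemma~\ref{lem:eff}, we obtain
\[
|\xi|+|\nabla\xi|+|\bar A\nabla\vartheta_2|+|\bar r|\le C\big(\zeta+|\nabla\bar h|+\zeta|\nabla h_2|+\zeta|\nabla\theta_2|\big).
\]
Since $|\nabla h_2|^2\le t^*\int_{S^*}|\nabla\theta_2|^2$, Lemma~\ref{lem:cacc} controls both products:
\[
\int_0^t\int_\Omega\zeta^2\big(|\nabla h_2|^2+|\nabla\theta_2|^2\big)\le C\|\zeta\|_V^2\le C\delta X .
\]
In particular, $\xi\in L^2(0,t;V)$. Lemma~\ref{lem:stab} now gives $X\le C\delta X$, with $C$ independent of $t_0$ and $\delta$. Thus $X=0$ for $\delta<1/C$, and finitely many steps give $\theta_1=\theta_2$.

$(iii)$ \emph{Momentum equation.} Along a further subsequence, $\theta_\e(t)\to\theta(t)$ and $\widetilde f_\e(t)\to f(t)$ in $L^2(\Omega)$ for almost all $t$, and the norms $\|\widetilde f_\e(t)\|$ have a common majorant in $L^2(S^*)$. Fix such a $t$. By \eqref{eq:ubound}, the sequence $u_\e(t)$ is bounded in $H^1_0(\Omega)^3$. Testing \eqref{eq:elast} with $\e\p(x)\eta(x/\e)$ and using the bound on $\ell_\e$ verifies the hypothesis of Lemma~\ref{lem:flux} for $\Q=\CC$ and $E_\e=\alpha\theta_\e(t)\CC^{-1}\I$.

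Consequently, every weak cluster point of $u_\e(t)$ solves \eqref{eq:hom:u}. By Lemma~\ref{lem:eff} and Korn's inequality, this equation has only one solution $u(t)$. So $u_\e(t)\to u(t)$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. The bound \eqref{eq:ubound} and dominated convergence give the convergence in space and time. As the limit $(u,\theta)$ is unique, the whole sequence converges.
\end{proof}

\begin{remark}[The effective momentum equation]\label{rem:levin}
Equation \eqref{eq:hom:t} is the heat equation of \cite[Theorem 5.3]{EM} in our normalization. The momentum equation printed there contains a curvature force, a multiple of $\int_{\Gamma(h)}\kappa n$, which is zero. Its test functions must vanish on $\partial\Omega$, and in the formula for $\CC^*$ the affine part is missing from the second factor.

The substantial difference is the thermal stress, printed as $\alpha\theta\phi(h)\I$. Our expression $\alpha\theta\,\CC^*(h)\CC^{-1}\I$ agrees with the classical fact that a porous solid has the thermal expansion of its matrix \cite{Le}. The two equations are not equivalent. Let $E=\CC^{-1}\I$ and $P(h)=\phi(h)\I-\CC^*(h)E$. The field $Ey$ has traction $n\ne0$ on $\Gamma$, so it is not a minimizer in \eqref{eq:cell}, and hence $P(0):E>0$. If the limit solved both equations, then $\dive(\theta P(h))=0$. Letting $t\to0$ would give $P(0)\nabla\theta_0=0$, which fails for a suitable linear function $\theta_0$.
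\end{remark}

It remains to recover the time regularity asserted in \cite{EM}. It played no role above.

\begin{corollary}[Time derivatives]\label{cor:reg}
We have $\partial_t\theta\in L^2(S^*\times\Omega)$ if and only if $\theta_0\in H^1(\Omega)$. Likewise, $\partial_t\theta_\e$, or equivalently $\partial_t(J_\e\theta_\e)$, belongs to $L^2(S^*\times\Omega_\e)$ if and only if $\theta_{0\e}\in H^1(\Omega_\e)$.
\end{corollary}
\begin{proof}
We use the following linear result \cite[Theorem 4.2 and Corollary 3.3]{ADLO}. In \eqref{eq:P}, let $w=0$ and $r\in L^2(S^*\times U)$, let $A$ be symmetric, and let $m,A$ be Lipschitz in time with values in $L^\infty(U)$. Then there is a solution with $\partial_tz\in L^2(S^*\times U)$ for every $z_0\in V$, and every such solution lies in $C([0,t^*];V)$. By Lemma~\ref{lem:stab}, solutions are unique, so $\partial_tz\in L^2$ if and only if $z_0\in V$. Applied to \eqref{eq:limdata}, this proves the first claim.

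For fixed $\e$, we reduce to $w=0$ by lifting the boundary flux. Let
\[
\mathcal T=L^2(S^*;H^{1/2}(\Gamma_\e))\cap H^{1/4}(S^*;L^2(\Gamma_\e)).
\]
The parabolic trace theorem \cite[Chapter 4, Section 2]{LM}, transferred from the half-space by $C^2$ normal coordinates, has two parts. Functions in $L^2(S^*;V)\cap H^1(S^*;V^*)$ have traces in $\mathcal T$. Conversely, for each $p\in\mathcal T$ there is
\[
\Theta\in L^2(S^*;H^2(\Omega_\e))\cap H^1(S^*;L^2(\Omega_\e))\subset C([0,t^*];V)
\]
that vanishes near $\partial\Omega$ and satisfies $\Theta=0$ and $\partial_n\Theta=p$ on $\Gamma_\e$.

By the first part, $\vartheta_\e$ and $v_\e=\Pi_\e\theta_\e$ lie in $\mathcal T\cap L^\infty$. This space is an algebra containing the Lipschitz functions, so we may take $p=-\e J_\e v_\e\vartheta_\e/(A_\e n\cdot n)$. Then $q=A_\e\nabla\Theta+\vartheta_\e w_\e\in L^2(S^*;V)^3$ has zero normal trace on $\partial\Omega_\e$. Hence $\vartheta_\e-\Theta$ solves \eqref{eq:P} with $m=J_\e$, $A=A_\e$, $w=0$ and $r=J_\e\widetilde g_\e-\partial_t(J_\e\Theta)+\dive q\in L^2$. The linear result gives the second claim.
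\end{proof}

\section{Discussion}\label{sec:disc}

The proof separates two tasks. The barrier controls the temperature and the geometry uniformly in $\e$. The stability estimate gives existence and uniqueness, and its dependence on $\e$ is irrelevant. This makes it easy to adapt the argument to a second formulation of the model.

In \cite[Definition 3.2]{EM}, the problem is also posed directly on the moving domains. This formulation is described there as equivalent to the one in initial domains, but the computation \eqref{eq:super} shows a difference. Its pull-back has the additional term $\e\int_{\Gamma_\e}J_\e v_\e\theta_\e\p$ on the left of \eqref{eq:heat}. Moreover, $\Pi_\e$ becomes the mean with weight $J_\e$.

\begin{corollary}[Formulation in moving domains]
Theorems~\ref{thm:ex} and~\ref{thm:hom} and Corollary~\ref{cor:reg} hold for this variant, with the additional term $\int_\Omega\phi_\Gamma(h)\theta^2\p$ on the left of \eqref{eq:hom:t}. That is, $\phi(h)\partial_t\theta$ replaces $\partial_t(\phi(h)\theta)$.
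\end{corollary}
\begin{proof}
There are four changes.

$(i)$ By the trace inequality, the new term affects neither linear solvability nor the comparison principle. In Lemma~\ref{lem:barrier}, compare $\pm\theta$ with $\widetilde\beta$. The new term cancels $\e v\beta$ in \eqref{eq:super}, and the latent heat is dominated because $-K\nabla\beta\cdot n\ge\e M^2\ge\e|Lv|$. Hence $|\theta|\le M$.

$(ii)$ Inequality \eqref{eq:poincare} also holds for the weighted means. It shows that the new term is uniformly bounded in $V^*$ and converges to $\int_\Omega\phi_\Gamma(h)\theta^2\p$. On the oscillating test functions, the term is $O(\e)$. So the gradient bound, obtained by testing with $\vartheta_\e$, the compactness and the passage to the limit persist.

$(iii)$ In both applications of Lemma~\ref{lem:stab}, count the new term as part of $r$. Besides terms already present, it adds $C\|\bar\theta\|\|\bar\theta\|_V$ to $\|\bar r\|_{V^*}^2$. For fixed $\e$ this follows from the trace inequality. In the limit it follows from $\|(\theta_1+\theta_2)\bar\theta\|_{V^*}\le C\|\bar\theta\|_{L^3}$. The inequalities of Young and Gronwall absorb this contribution. The weight in the mean adds $C\int_0^tN$ to the right of \eqref{eq:contr}, which preserves the contraction.

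$(iv)$ In Corollary~\ref{cor:reg}, take $p=\e LJ_\e v_\e/(A_\e n\cdot n)$.
\end{proof}

Our uniqueness proof for the limit relies on the law $\partial_th=\theta$, which gives $\bar h$ the same $H^1$ regularity in $x$ as $\bar\theta$. It does not settle uniqueness for the shape-changing limit of \cite{E}, where the height solves a partial differential equation in each cell.

\end{document}
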